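\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=2cm]{geometry}
\newcommand{\Sym}{\mathop{\mathrm{Sym}}}
\newcommand{\Alt}{\mathop{\mathrm{Alt}}}
\newcommand{\Aut}{\mathop{\mathrm{Aut}}}
\newcommand{\Out}{\mathop{\mathrm{Out}}}
\newcommand{\wre}{\mathbin{\mathrm{wr}}}
\newcommand{\Ker}{G_\alpha^{+[1]}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thrm}[prop]{Theorem}
\newtheorem{conj}[prop]{Conjecture}
\newtheorem{lemma}[prop]{Lemma}
\def\cent#1#2{{\bf C}_{#1}(#2)}
\def\norm#1#2{{\bf N}_{#1}(#2)}

\begin{document}
\title{A proof of Spiga's generalization of Sims conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spiga conjectured that, outside a well-determined list of exceptions, the order of a two point stabilizer $G_{\alpha\beta}$ in a finite primitive group is bounded by a function of the order of the group it induces on the suborbit $\beta^{G_\alpha}$. We prove this conjecture. There are two families of exceptions: one of diagonal type, and one of product action type built on the Borovik subgroup of $E_8(q)$.

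The second family comes from primitive actions of $E_8(p)$ with $1\ne G_{\alpha\beta}\unlhd G_\alpha$. These show that the question of Cameron and Fomin has a negative answer even for simple groups.
\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a finite primitive group on $\Omega$ and let $\alpha,\beta\in\Omega$ be distinct. Sims conjecture, proved by Cameron, Praeger, Saxl and Seitz~\cite{CPSS}, bounds $|G_\alpha|$ in terms of the subdegree $|\beta^{G_\alpha}|$. Let $\Ker$ be the kernel of the action of $G_\alpha$ on $\beta^{G_\alpha}$, and set
$$m:=|G_{\alpha\beta}:\Ker|.$$
Thus $m$ is the order of a point stabilizer in the \textbf{\em local group} $G_\alpha/\Ker$. Spiga~\cite[Conjecture~1.2]{Spiga} proposed the following refinement.

\begin{conj}\label{conj}
There is a function $g:\mathbb N\to\mathbb N$ such that $|G_{\alpha\beta}|\le g(m)$, unless $G$ belongs to a well-described and well-determined list of exceptions.
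\end{conj}

Spiga showed that $\Ker=1$ for the O'Nan-Scott types HA, TW, HS and HC. For type SD he described $\Ker$ and found exceptions. To our knowledge, the types AS, PA and CD have remained open. We prove the conjecture in full. A \textbf{\em Borovik subgroup} of $E_8(q)$ is the normalizer of the subgroup $\Alt(5)\times\Alt(6)$ found in~\cite{Borovik}; see Section~\ref{sec:example}.

\begin{thrm}\label{main}
There is a function $g:\mathbb N\to\mathbb N$ such that, for every finite primitive group $G$ and all distinct points $\alpha,\beta$, one of the following holds.
\begin{description}
\item[(i)] $|G_{\alpha\beta}|\le g(m)$.
\item[(ii)] $G\le G_0\wre\Sym(k)$ has type SD $(k=1)$ or CD $(k\ge2)$, where $G_0$ acts on the cosets of the diagonal subgroup $D$ of its socle $T^n$, and $\alpha=(D,\ldots,D)$. The stabilizer of $D$ in $G_0$ has a normal subgroup $R$ consisting of permutations of the $n$ coordinates and regular on them. When the coordinates are indexed by $R$, each entry of $\beta$ has the form $D(w(x^{-1}))_{x\in R}$ for some homomorphism $w:R\to T$. Here $\Ker=G\cap R^k$.
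\item[(iii)] $G$ has type PA and socle $N=E_8(q)^k$, the group $N_\alpha$ is a product of $k$ Borovik subgroups, and $N\cap\Ker\cong\Alt(5)^k$.
\end{description}
\end{thrm}

In particular, there are no almost simple exceptions. For these groups we prove a stronger statement.

\begin{thrm}\label{AS}
Let $G$ be almost simple and primitive with socle $T$, and set $m_0:=|T_{\alpha\beta}:T\cap\Ker|$.
\begin{description}
\item[(a)] $|\Ker|\le f(m_0)$, for a non-decreasing function $f$ independent of $G$.
\item[(b)] If $m_0=1$ and $\Ker\ne1$, then $T=E_8(q)$, $T_\alpha$ is a Borovik subgroup and $T_{\alpha\beta}\cong\Alt(5)$.
\end{description}
\end{thrm}

Cameron~\cite{Cameron} and Fomin~\cite[Question~9.69]{KN} asked whether $m=1$ forces $G_{\alpha\beta}=1$. Spiga~\cite{Spiga} gave a counterexample of type SD. For almost simple groups, a series of papers by Konygin concluding with~\cite{Konygin} gives an affirmative answer, except possibly when the point stabilizer is a Borovik subgroup. We show that this last case does give counterexamples.

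\begin{thrm}\label{example}
For infinitely many primes $p$, the group $T=E_8(p)$ has a primitive action with points $\delta\ne\varepsilon$ such that $\Alt(5)\cong T_{\delta\varepsilon}\unlhd T_\delta$. For each $k\ge2$, the primitive group $T\wre C_k$ has a pair of points with $m=1440$ and $|\Ker|=60^k$.
\end{thrm}

By this theorem and~\cite[Example~4.2]{Spiga}, neither {\bf (ii)} nor {\bf (iii)} can be omitted from Theorem~\ref{main}. Our proofs use the classification of finite simple groups, and we do not compute $g$ explicitly. Konygin's theorem is used only in Theorem~\ref{AS}~{\bf (b)}, and only for simple sporadic and exceptional groups.

\section{Basic results}
\subsection{The O'Nan-Scott theorem}
We use the subdivision of the types of~\cite{LPS} into eight classes, as in~\cite{Spiga}. Groups of type HA, TW, HS and HC have a regular normal subgroup, so $\Ker=1$ by~\cite[Proposition~3.1]{Spiga}.

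If $G$ has type PA or CD, then $\Omega=\Delta^k$ and $G\le G_0\wre\Sym(k)$, where $G_0$ is primitive on $\Delta$ of type AS or SD, respectively. The socle of $G$ is $\mathrm{soc}(G_0)^k$, and the stabilizer of a coordinate induces $G_0$ on it. We take $\alpha=(\delta,\ldots,\delta)$ and write $\beta=(\beta_1,\ldots,\beta_k)$. The group $G_\alpha$ is transitive on the coordinates. We allow $k=1$, to include the types AS and SD.

\subsection{Kernels in product actions}
For $\varepsilon\in\Delta$, let $K(\varepsilon)$ be the kernel of $(G_0)_\delta$ on its orbit containing $\varepsilon$.

\begin{lemma}\label{product}
We have $\Ker=G\cap J^k$, where $J:=K(\beta_1)\cap\cdots\cap K(\beta_k)$.
\end{lemma}
\begin{proof}
The group $\mathrm{soc}(G_0)_\delta$ is non-trivial and normal in $(G_0)_\delta$, so it fixes only $\delta$. Given $i$, choose $\gamma\in\beta^{G_\alpha}$ with $\gamma_i\ne\delta$. Some element of $\mathrm{soc}(G)_\alpha$ changes the $i$th entry of $\gamma$ and no other. As $\Ker$ fixes both $\gamma$ and its image, it fixes the coordinate $i$. Thus $\Ker\le (G_0)_\delta^k$. The $i$th entries of the points of $\beta^{G_\alpha}$ form the union of the $(G_0)_\delta$-orbits of $\beta_1,\ldots,\beta_k$, and the lemma follows.
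\end{proof}

\section{Primitive groups of SD and CD type}
\begin{prop}\label{diagonal}
If $G$ has type SD or CD and $\Ker\ne1$, then Theorem~$\ref{main}$~{\bf (ii)} holds.
\end{prop}
\begin{proof}
Take $\delta=D$. By Lemma~\ref{product}, $J\ne1$. Suppose $\beta_i\ne\delta$. By~\cite[Theorem~4.1]{Spiga}, the non-trivial group $K(\beta_i)$ consists of permutations of the $n$ coordinates and is regular on them, and $\beta_i=D(w(x^{-1}))_x$ for a homomorphism $w:K(\beta_i)\to T$. Since $(G_0)_\delta$ is primitive on the coordinates, $K(\beta_i)$ is a minimal normal subgroup of it. Hence $K(\beta_i)=J$, and we take $R:=J$. The entries equal to $\delta$ correspond to the trivial homomorphism.
\end{proof}

\section{Primitive groups of AS type}
In this section $G$ is almost simple with socle $T$. We write
$$H:=G_\alpha,\qquad M:=T_\alpha,\qquad K:=\Ker,\qquad L:=K\cap T,$$
and we fix $t\in T$ with $\beta=\alpha^t$. Thus $K\le H^t$, $L\le M^t$ and $m_0=|M\cap M^t:L|$. Since $H$ is maximal and core-free,
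\begin{equation}\label{max}
\norm TX=M\ \hbox{ and }\ X^t\ne X\qquad\hbox{whenever }1\ne X\unlhd H.
\end{equation}
\textbf{\em Bounded} means bounded by a function of $m_0$. We write $X^{(e)}$ for the subgroup generated by the $e$th powers in $X$, $F(X)$ for the Fitting subgroup, and $E(X)$ for the product of the components. We shall bound $E(L)$ and $F(L)$ separately.

\subsection{General lemmas}
Part (b) of the first lemma is a form of a classical theorem of Jordan, see~\cite[\S18]{Wielandt}.

\begin{lemma}\label{basic}
{\rm (a)} Every prime dividing $|F(L)|$ divides $m_0$.
{\rm (b)} Every composition factor of $M$ is a section of $M/L$.
\end{lemma}
\begin{proof}
(a) Suppose $Q:=O_r(L)\ne1$. As $L$ normalizes $Q^t$, we have
\begin{equation}\label{Q}
Q^t\cap L\le Q.
\end{equation}
The $r$-group $QQ^t$ properly contains $Q$, so $\norm{Q^t}Q\nleq Q$. By~\eqref{max} and~\eqref{Q}, $\norm{Q^t}Q$ is an $r$-subgroup of $T_{\alpha\beta}$ not contained in $L$.

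(b) Let $S$ be a composition factor of $M$, and let $X$ be the smallest normal subgroup of $M$ such that $S$ is not a section of $M/X$. Then $1\neq X\unlhd H$, and $S$ is a section of every non-trivial quotient of $X$. If $X\le L$, then $X/(X\cap X^t)$ embeds in $M^t/X^t$. Hence $X=X^t$, contradicting~\eqref{max}.
\end{proof}

We call $M$ \textbf{\em plain} if $E(M)=1$, or if the components of $M$ are all conjugate in $H$ and $\cent M{E(M)}$ is soluble.

\begin{lemma}\label{plain}
If $M$ is plain, then $E(L)=1$.
\end{lemma}
\begin{proof}
Otherwise $X:=E(M)\le L$. Write $X/Z(X)\cong S^k$ with $S$ simple. Let $X_0$ be the product of the components of $X$ that normalize every component of $X^t$, and let $X_1$ be the product of the other $j$ components. By the Schreier conjecture and the solubility of the centralizer, $X_0\le X^t$.

Suppose that $X_1$ has $c$ orbits on the $k$ components of $X^t$. The induced permutation group has order divisible by $4^j$. Its order also divides a product of $c$ factorials, whose $2$-part is at most $2^{k-c}$. So $c\le k-2j$. On the other hand, $X_1$ centralizes $X_0$ and has at most $|S|^c$ fixed points on $X^t/Z(X^t)$, so $k-j\le c$. Thus $j=0$ and $X=X^t$, contradicting~\eqref{max}.
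\end{proof}

By a \textbf{\em class} we mean the product of the $H$-conjugates of a component of $L$.

\begin{lemma}\label{class}
Let $s$ be the largest value of $|S/Z(S)|$ over the components $S$ of $L$. If $X^t$ normalizes $X$ for each class $X$ of components attaining $s$, then $s\le m_0$.
\end{lemma}
\begin{proof}
Suppose $s>m_0$ and let $S$ attain $s$. By~\eqref{max}, $S^t\le T_{\alpha\beta}$. The normal subgroup $S^t\cap L$ has index at most $m_0$ in $S^t$, so $S^t\le L$. Being subnormal in $M^t$, the group $S^t$ is a component of $L$. Hence $t$ normalizes the product of the components attaining $s$, contradicting~\eqref{max}.
\end{proof}

\begin{lemma}\label{torus}
Let $r$ be a prime and let $A\le M$ be an abelian normal subgroup of $H$ of rank at most $c$. Suppose that the $r$-parts of $|F(M):A|$ and $|M:\cent MA|$ are at most $c$. Then $|O_r(L)|$ is bounded in terms of $c$ and $m_0$.
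\end{lemma}
\begin{proof}
Set $P:=O_r(L)\cap A$, of index at most $c$ in $O_r(L)$, and $e:=c!\,m_0!$. It suffices to bound the exponent of $P$, so assume $P^{(c!)}\ne1$. This subgroup centralizes $A^t$, so $P^t\le T_{\alpha\beta}$ by~\eqref{max}. Now~\eqref{Q} gives $(P^t)^{(e)}\le P$.

Let $P_j$ be the subgroup of elements of order dividing $r$ in $P^{(e^j)}$. Then $P_{j+1}\le P_j$ and $P_{j+1}^t\le P_j$. If $P_c\ne1$, then $P_j=P_{j+1}\ne1$ for some $j$, because $P_0$ has rank at most $c$. Then $P_j^t=P_j$, contradicting~\eqref{max}. So $P^{(e^c)}=1$.
\end{proof}

\begin{lemma}\label{affine}
Suppose that $X=O_r(M)=\cent MX$ is elementary abelian of order $r^d$ and $1\neq X\le L$. Then $|M:L|\le m_0r^{cd}$ with $c$ bounded.
\end{lemma}
\begin{proof}
By Lemma~\ref{basic}, $r\le m_0$. By~\eqref{max}, $Z:=\cent{X^t}X$ equals $X\cap X^t$. Let $Z_2/Z:=\cent{X^t/Z}X$. Then $Z_2$ normalizes $X$, and $Z_2\cap L=Z$ by~\eqref{Q}. So $|Z_2:Z|=r^s\le m_0$ for some $s$.

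Let $W$ be the dual of the $\mathbb F_rX$-module $X^t$ and let $\mathfrak a$ be the augmentation ideal. Then $\dim W\mathfrak a/W\mathfrak a^2=s$. Choose $w_i\in W$ and $x_i\in X$, for $1\le i\le s$, such that the $w_i(x_i-1)$ span this quotient. Let $\mathfrak b$ be the ideal generated by the $x_i-1$. Nakayama's lemma gives $W\mathfrak a=W\mathfrak b$, and so $W\mathfrak a^2=W\mathfrak a\mathfrak b$ by commutativity. By Nakayama's lemma again, the $w_i(x_i-1)$ generate $W\mathfrak a$ as a module for $\langle x_1,\ldots,x_s\rangle$. Therefore $j:=\dim X^t/Z=\dim W\mathfrak a$ is at most $sr^s$, which is bounded.

Each $M^t$-conjugate of $X$ is generated by a subspace of codimension $j$ in $X^t$ and $j$ elements centralizing that subspace. There are at most $r^{dj}$ such subspaces, and each has a centralizer of order at most $r^{d+dj}$ in $M^t$. Hence $|M^t:T_{\alpha\beta}|=|M^t:\norm{M^t}X|\le r^{dj(j+2)}$.
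\end{proof}

\begin{lemma}\label{outer}
If $|L|$ is bounded, then so is $|K|$. If $L=1$ and $m_0=1$, then $K=1$.
\end{lemma}
\begin{proof}
Set $e:=|T_{\alpha\beta}|=m_0|L|$. Let $1\ne Y\le K$ be an abelian normal subgroup of $H$ centralizing $M$. We claim that $Y^{(e)}=1$. For $y\in Y$, write $y=zy^t$, so that $z\in T\cap H^t=M^t$. In particular $Y\le M^tY^t$, and so $y^t$ centralizes $Y$. Then $z$ centralizes $Y$, and $z\in T_{\alpha\beta}$ by~\eqref{max}. Thus $y^e=(y^e)^t$, and the claim follows from~\eqref{max}.

We have $[K,M]\le L$, and $K/L$ embeds in the soluble group $\Out(T)$. The second assertion follows from the claim. For the first, each element of $K$ induces on $M$ an automorphism of order dividing $|L||\Aut(L)|$. Moreover, there is a series $L=K_0\le K_1\le K_2\le K_3=K$ of normal subgroups of $H$ whose factors are cyclic or of order at most $6$. Suppose that $K_{i-1}$ is bounded and $K_i/K_{i-1}$ is cyclic. For a suitable bounded $h$, the group $K_i^{(h)}$ is cyclic, has bounded index in $K_i$, and centralizes $M$. By the claim its order is at most $e$. So each $K_i$ is bounded.
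\end{proof}

\subsection{The components}
\begin{prop}\label{layerclassical}
If $T$ is alternating or classical, then $L$ has at most four components, and each component $S$ satisfies $|S/Z(S)|\le m_0$.
\end{prop}
\begin{proof}
By Lemma~\ref{plain} we may assume that $M$ is not plain. In each case below $M$ has at most four components and $M/E(M)$ is soluble. By Lemma~\ref{class}, it suffices to show that $X^t$ normalizes $X$ for each class $X$. Note that $X\le E(M^t)$.

Let $T$ be alternating. By the O'Nan-Scott theorem, in the natural action either $H$ is intransitive, or $E(M)$ is a product of two regular simple groups. In the first case $X=\Alt(\Sigma)$ for an orbit $\Sigma$ of $H$. As $X$ preserves $\Sigma^t$, the sets $\Sigma$ and $\Sigma^t$ are equal or disjoint, and we are done. In the second case, a diagonal subgroup of $E(M^t)$ is not regular, because no automorphism of a non-abelian simple group is fixed-point-free. So $X$ is one of the two factors of $E(M^t)$.

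Let $T$ be classical with natural module $V$, and let $\bar V$ be its extension to the algebraic closure. We pass to the quasisimple group acting on $V$. By Aschbacher's theorem and the descriptions in~\cite{KL,BHR}, which include the exceptional graph automorphisms, there are three possibilities.

\emph{Case 1: $M$ stabilizes both summands of $V=U\oplus W$, and $X$ is irreducible on $U$ and trivial on $W$.} Then $U=[V,X]=[U^t,X]\oplus[W^t,X]$, so $X$ is trivial on $U^t$ or on $W^t$. In the first case $X$ centralizes $X^t$. In the second case $U^t=U$ and $W^t=W$, so $X^t=X$.

\emph{Case 2: $M$ preserves a tensor decomposition of $\bar V$ with two factors.} Each component $S$ of $X$ acts on $\bar V$ as a sum of copies of an irreducible module of some dimension $a$, and $a^2<|S/Z(S)|$. Suppose that $S$ projects non-trivially to a component $S_1$ of $X^t$. Write $\bar V=U\otimes W$, where $S_1$ is irreducible on $U$ and the other components of $M^t$ act on $W$. Then $\dim U=a$ and $S$ is irreducible on $U$.

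Choose $a^2$ elements $x_i\otimes y_i$ of $S$ such that the $x_i$ form a basis of $\mathrm{End}(U)$. They form a basis of the linear span of $S$, which has dimension $a^2$. Expanding $x\otimes y\in S$ in this basis shows that $y$ is proportional to some $y_i$. So the image of $S$ in $\mathrm{PGL}(W)$ has order at most $a^2$, and hence is trivial. Thus $S=S_1$. Therefore each component of $X$ is a component of $X^t$ or centralizes $X^t$.

\emph{Case 3: $M$ is a field extension subgroup with $E(M)=\Omega_4^+(q^b)$, and $X$ is one of its two factors.} All composition factors of $X$ on $\bar V$ have dimension $2$. A diagonal subgroup of $\Omega_4^+(q^b)$ has a composition factor of dimension $1$, $3$ or $4$. So $X$ is a factor of $E(M^t)$.
\end{proof}

Now let $T$ be exceptional of Lie type over $\mathbb F_q$ in characteristic $p$. Let $\bar G$ be the adjoint algebraic group, $\sigma$ the Steinberg endomorphism and $\mathfrak g$ the Lie algebra. Suppose that $M$ is neither plain nor a Borovik subgroup. By~\cite[Theorem~2]{LS90},~\cite{LSS} and~\cite{Kleidman}, $M=\norm T{\bar M}$ for a connected $\sigma$-stable subgroup $\bar M$ in the following list.
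$$\begin{array}{c|l|l}
\bar G&\hbox{maximal rank}&\hbox{other}\\\hline
G_2&A_1\tilde A_1&\\
D_4&A_1^4&\\
F_4&A_1C_3,\ A_2\tilde A_2&A_1G_2\\
E_6&A_1A_5,\ A_2^3&A_2G_2\\
E_7&A_1D_6,\ A_2A_5,\ A_1^3D_4&A_1A_1,\ A_1G_2,\ A_1F_4,\ G_2C_3\\
E_8&A_1E_7,\ A_2E_6&A_1,\ A_1A_2,\ A_1G_2G_2,\ G_2F_4
\end{array}$$
The entry $A_1<E_8$ gives $E(M)=\Alt(5)\times\mathrm{PSL}_2(q)$, with $p>5$. Apart from this $\Alt(5)$, for $q>2$ each class is $X=O^{p'}(\bar X_\sigma)$, where $\bar X$ is a product of $\bar G$-conjugate simple factors of $\bar M$. By maximality, $\bar M$ is the identity component of the stabilizer of its Lie algebra.

We say that $X$ \textbf{\em separates weights} if $\bar X$ has a $\sigma$-stable maximal torus $\bar R$ whose distinct weights on $\mathfrak g$ have distinct restrictions to $X\cap\bar R$. The next proof combines a lifting technique of Liebeck and Seitz~\cite{LS98} with the additivity of the Dynkin index.

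\begin{lemma}\label{index}
If $X$ separates weights, then $X^t$ normalizes $X$.
\end{lemma}
\begin{proof}
Every $X$-invariant subspace of $\mathfrak g$ is invariant under $\bar R$, and hence under $\langle\bar R,X\rangle=\bar X$. Applying this to the Lie algebra of $\bar M^t$ gives $\bar X\le\bar M^t$.

For a cocharacter $\lambda$ of $\bar G$, let $\|\lambda\|^2$ be the sum of the squares of its weights on $\mathfrak g$. For a simple subgroup $\bar S$, let $\iota(\bar S)$ be the least value of $\|\lambda\|$ over the non-trivial cocharacters of the simply connected cover of $\bar S$. All simple factors of $\bar X$ and $\bar X^t$ have the same dimension and the same value of $\iota$.

Let $\bar S$ be a factor of $\bar X$ and let $\lambda$ attain $\iota(\bar S)$. Lift the inclusion $\bar S\le\bar M^t$ to simply connected covers. Then $\lambda=\sum\lambda_j$, with one term for each simple factor $\bar S_j$ of $\bar M^t$, and $\lambda_j\ne0$ exactly when $\bar S$ projects non-trivially to $\bar S_j$. Invariance under the Weyl group of $\bar M^t$ gives $\|\lambda\|^2=\sum\|\lambda_j\|^2$. If $\lambda_j\ne0$ and $\bar S_j\le\bar X^t$, then $\|\lambda_j\|\ge\|\lambda\|$. So the other terms vanish and $\bar S=\bar S_j$. Hence each factor of $\bar X$ is a factor of $\bar X^t$ or centralizes $\bar X^t$.
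\end{proof}

\begin{prop}\label{layer}
The order of $E(L)$ is bounded.
\end{prop}
\begin{proof}
By Proposition~\ref{layerclassical} and Lemma~\ref{plain}, we may assume that $T$ is exceptional and $\bar M$ is in the list above. The weights of $\bar X$ on $\mathfrak g$ lie in a finite set independent of $q$. A character of $\bar R$ that is trivial on $\bar R_\sigma$ lies in the image of $\sigma-1$ on the character lattice, and $X\cap\bar R$ has absolutely bounded index in $\bar R_\sigma$. So $X$ separates weights once $q$ exceeds an absolute constant. Since $M$ has at most four components, Lemmas~\ref{index} and~\ref{class} complete the proof.
\end{proof}

\subsection{The Fitting subgroup}
\begin{lemma}\label{parabolic}
If $T$ has Lie type and $M$ is parabolic, then $|T|$ is bounded.
\end{lemma}
\begin{proof}
By the Bruhat decomposition, $M\cap M^t$ contains a Cartan subgroup $C$, and $(M\cap M^t)O_p(M)$ is parabolic. We have $C^{(m_0!)}\le L$. If $q$ is large compared with $m_0$, then $[U,C^{(m_0!)}]=U$ for every root subgroup $U$, as one sees in the groups of rank one. Then $L$ contains a Sylow $p$-subgroup of $M$, contradicting Lemma~\ref{basic}~(b). So $q$ is bounded.

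Let $S$ be a composition factor of $M$ of largest order. If the rank of $T$ is large, then $S$ has Lie type in characteristic $p$ and large rank. By Lemma~\ref{basic}~(b), $S$ is a composition factor of $M/LO_p(M)$. As $T_{\alpha\beta}$ covers a Sylow $p$-subgroup of this quotient, $|S|_p\le m_0$. So the rank is bounded.
\end{proof}

\begin{lemma}\label{imprimitive}
Suppose that $T$ is classical and $M$ is the stabilizer of a decomposition $V=V_1\oplus\cdots\oplus V_b$ in the Aschbacher class $\mathcal C_2$. If $L\ne1$, then $b$ is bounded.
\end{lemma}
\begin{proof}
We assume $b\ge12$ and pass to the quasisimple group acting on $V$. The decomposition is orthogonal if there is a form. Let $a:=\dim V_1$ and let $I$ be the isometry group of $V_1$, or $\mathrm{GL}(V_1)$ in the linear case. Then $\Alt(b)\le M\le I\wre\Sym(b)$. By maximality, $I$ is absolutely irreducible on $V_1$. If $I$ is insoluble, then $L$ centralizes $E(M)$ by Lemma~\ref{plain}, and so acts as scalars on each $V_i$. If $I$ is soluble, then $a\le4$, and $L$ stabilizes each $V_i$ by Lemma~\ref{basic}~(b).

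For $y\in I$, let $u_{ij}(y)\in M$ act as $y$ on $V_i$, as $y^{-1}$ on $V_j$, and trivially on the other summands. Set
$$N:=\{y\in I\mid u_{12}(y)\in L\},\qquad Y:=\langle u_{ij}(y)\mid y\in N,\ i\ne j\rangle\le L.$$
Taking commutators with $3$-cycles shows that
\begin{equation}\label{small}
\hbox{an element of $L$ that is trivial on two summands has all its entries in $N$.}
\end{equation}
It follows that $N$ is a subgroup, normalized by $I$ and by the stabilizer of $V_1$ in $H$. If $N=1$, then $L$ centralizes $\Alt(b)$ and all $u_{ij}(y)$ by~\eqref{small}, and so consists of scalars. Hence $N\ne1$ and $[V_1,N]=V_1$.

If $N$ is not scalar, then $V_1$ is not a direct sum (orthogonal, if there is a form) of two proper $N$-submodules. Indeed, $I$ is then $\mathrm O_2^\pm(q)$, or one of the soluble classical groups with $a\le4$ and $q\le3$. In these groups such a sum exists only if the homogeneous components of $N$ form one. In that case $H$ would preserve a finer decomposition of $V$, against maximality.

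Call the spaces $V_j^t$ \emph{blocks}; they are permuted by $Y$. We claim that $N$ is scalar and $Y^t\le M$.

\emph{Suppose $N\ne\{\pm1\}$.} By Clifford's theorem and the above, $N$ has no common eigenvector with all eigenvalues $\pm1$. Let $y\in N\setminus\{-1\}$, and suppose that $u:=u_{12}(y)$ moves a block $W$. For $0\ne v\in W$ we have $v^u-v\in V_1+V_2$. This vector is fixed by $w:=u_{kl}(z)$ whenever $k,l\ge3$ and $z\in N$, so $v^w\in\{v,-v^u\}$. Thus $z$ acts as $\pm1$ on the $V_k$-entry of $v$, and this entry must vanish. Hence $W\oplus W^u=V_1\oplus V_2$.

The element $u_{13}(y)$ permutes $\{W,W^u\}$ and centralizes $V_2$. If it interchanged the two blocks, its fixed space on their sum would have dimension at most $a$, with equality only if its square is trivial there. This forces $y^2=1$ and $\cent{V_1}y=0$, so $y=-1$, which is excluded. So $u_{13}(y)$ fixes $W$, and similarly so does $u_{32}(y)$. Their product is $u$, a contradiction.

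The elements $u_{ij}(y)$ with $y\ne-1$ generate $Y$, so $Y$ fixes every block. Hence $V_1=[V,u_{12}(N)]\cap[V,u_{13}(N)]$ is the sum of its intersections with the blocks, and likewise for each $V_i$. If $N$ were not scalar, each $V_i$ would be a block, giving $M=M^t$. So $N$ is scalar, and $Y^t$ stabilizes each $V_i$.

\emph{Suppose $N=\{\pm1\}$.} Then $Y$ is an elementary abelian $2$-group acting on $V_i$ by a character $\chi_i$, and the only relation between these characters is $\chi_1\cdots\chi_b=1$. Let $O$ be a $Y$-orbit of blocks with $|O|>1$, and let $V_O$ be their sum. As $V_O$ is an induced module, the set of characters occurring in it is closed under multiplication by some character $\psi\ne1$. After renumbering, $\psi=\chi_1\chi_2$ and only $\chi_1,\chi_2$ occur. So $|O|=2$ and $V_O=V_1\oplus V_2$. On $V_O$, an element of $Y^t$ commutes or anticommutes with $u_{13}(-1)$, and so preserves $\{V_1,V_2\}$. Each $V_i$ lying in no such $V_O$ is the sum of its intersections with the blocks. So again $Y^t\le M$, and the claim is proved.

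Thus $Y^t\le T_{\alpha\beta}$. Fix $1\ne y\in N$. The elements $u_{1j}(y)^t$ lie in at most $m_0$ cosets of $L$. Hence there is a set $\Sigma$ of at least $(b-1)/m_0$ indices such that $u_{ij}(y)^t\in L$ for all distinct $i,j\in\Sigma$. Each of these elements acts as a scalar on every $V_k$. This is clear if $I$ is insoluble. Otherwise it follows from~\eqref{small}, since the element is non-trivial on at most $2a\le8$ summands. So its commutator space $V_i^t+V_j^t$ and its fixed space are sums of spaces $V_k$.

If $|\Sigma|\ge3$, it follows that each $V_j^t$ with $j\in\Sigma$ is some $V_k$, and that $\Alt(\Sigma)^t\le T_{\alpha\beta}$. Since $L$ stabilizes every $V_k$, we get $|\Sigma|!/2\le m_0$. So $b$ is bounded.
\end{proof}

\begin{prop}\label{fitting}
The order of $F(L)$ is bounded.
\end{prop}
\begin{proof}
We may assume that $F(L)\ne1$ and that $|T|$ is large. By Lemma~\ref{basic}~(a), it suffices to bound $O_r(L)$ for each prime $r\le m_0$.

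Suppose first that $M$ is an affine subgroup of an alternating group, or lies in the class $\mathcal C_6$ of a classical group. Then $L$ contains the unique minimal normal subgroup $X$ of $H$ lying in $M$, which has order $r^d$ with $r\le m_0$. For large $d$, the group $M/X$ has a composition factor $\mathrm{PSL}_d(r)$, $\mathrm{PSp}_d(r)$ or $\Omega_d^\pm(2)$, of order at least $r^{d^2/4}$. Lemmas~\ref{basic}~(b) and~\ref{affine} show that $d$ is bounded. Hence so is $|M|$.

For $T$ alternating, two cases remain. If $H$ is intransitive, then $|F(M)|\le4$. Otherwise $H$ stabilizes a partition into many parts of size $a\le4$. If $a\ge3$, taking commutators shows that $L$ contains $O_3(\Sym(\Sigma))$ or $O_2(\Sym(\Sigma))$ for each part $\Sigma$. If $a=2$ and $|F(L)|>2$, then $L$ contains all products of two transpositions supported on parts. In either case $L$ preserves only one partition into parts of size $a$, contradicting $L\le M^t\ne M$.

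Let $T$ have Lie type. By Lemma~\ref{parabolic} and the Borel--Tits theorem, we may assume $O_p(M)=1$. If the rank is at most a fixed constant, then $F(M)$ is a linear $p'$-group of bounded degree. By Jordan's theorem on linear groups, $A:=F(M)^{(e)}$ is abelian of bounded rank and bounded index in $F(M)$, for a bounded $e$. The group $M/\cent MA$ permutes the weights of $A$ faithfully, so it is bounded. Thus Lemma~\ref{torus} applies.

Finally, let $T$ be classical of large dimension. We use the descriptions in~\cite[Chapter~4]{KL}. In the classes $\mathcal C_4,\mathcal C_5,\mathcal C_7,\mathcal C_8$ and $\mathcal S$, the order of $F(M)$ is absolutely bounded. In $\mathcal C_1$ and $\mathcal C_2$ the number of summands is bounded, by Lemma~\ref{imprimitive}. There Lemma~\ref{torus} applies to the group $A$ of elements acting on each summand as a scalar, or as an element of the cyclic torus for a summand of type $\mathrm O_2^\pm$. In $\mathcal C_3$, for an extension field of prime degree $b$, let $A$ consist of the scalars of that field lying in $M$. Both indices in Lemma~\ref{torus} then divide $4b$, so their $r$-parts are at most $4m_0$, and the lemma applies.
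\end{proof}

\subsection{Proof of Theorem~\ref{AS}}
By Propositions~\ref{layer} and~\ref{fitting}, the generalized Fitting subgroup of $L$ is bounded. Hence so is $L$, and Lemma~\ref{outer} gives {\bf (a)}.

Now let $m_0=1$ and $K\ne1$. By Lemmas~\ref{outer} and~\ref{basic}~(a), $L=T_{\alpha\beta}\ne1$ and $F(L)=1$. So $E(L)\ne1$. By Lemma~\ref{plain} and Proposition~\ref{layerclassical}, $M$ is not plain and $T$ is sporadic or exceptional. If $M$ is a Borovik subgroup, then $L$ does not contain $\Alt(6)$, by Lemma~\ref{basic}~(b). So $L$ lies in its centralizer $\Alt(5)$, and {\bf (b)} holds. Assume that $M$ is not a Borovik subgroup.

Konygin's theorem~\cite{Konygin} states that, in an almost simple primitive group whose point stabilizer is not a Borovik subgroup of a group with socle $E_8(q)$, a two point stabilizer normal in a point stabilizer is trivial. Therefore $T$ is imprimitive on $\Omega$, that is, $H$ is a novelty. For every novelty in a sporadic group~\cite{Atlas}, of maximal rank~\cite{LSS,Kleidman}, or in type $F_4$ or $E_6$~\cite{Craven}, the group $M$ is plain. So $T$ is $E_7(q)$ or $E_8(q)$, and $\bar M$ does not have maximal rank. As $\Out(T)\ne1$, we have $q>2$ for $E_7$, and $q>p$ for $E_8$.

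By Lemma~\ref{class}, we obtain a contradiction once we show that $X^t$ normalizes $X$ for each class $X$. By Lemma~\ref{basic}~(b), $X$ is $G_2(q)$ in $G_2C_3$ or $G_2F_4$, or $X$ is $\mathrm{PSL}_2(q)$ with $\bar M\ne A_1$, or $X$ is $\Alt(5)$ with $\bar M=A_1$. We use the composition factors given in~\cite[Chapter~10]{LS04}.

If $X=G_2(q)$, the weights of $\bar X$ on $\mathfrak g$ are $0$ and its roots. On a cyclic torus of order $q^2+q+1$ these become $0$, $\pm1$, $\pm(q-1)$, $\pm q$, $\pm(q+1)$, $\pm(q+2)$, $\pm(2q+1)$, which are distinct for $q>2$. If $X=\mathrm{PSL}_2(q)$, the weights are even, and $X$ separates them if the largest is less than $(q+1)/\gcd(2,q-1)$. The largest weight is $2$ for $A_1F_4$, it is $4$ for $A_1G_2$ and $A_1G_2G_2$ (where $p\ge3$), and it is $6$ for $A_1A_2$ (where $p\ge5$). So Lemma~\ref{index} applies except in the three cases below. In each of them $E(M^t)$ has two simple factors, and we must show that $X$ is not diagonally embedded.

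\emph{$A_1G_2<E_7$ with $q\in\{5,7\}$.} The $56$-dimensional module restricts to $\bar M$ as $(2\otimes14)\oplus(4\otimes7)$, so an element of order $p$ in $X$ has $21$ Jordan blocks. A tensor product of Jordan blocks of sizes $i$ and $j$ has $\min(i,j)$ blocks, and a non-trivial unipotent element of $G_2$ has a block of size at least $3$ on its adjoint module. So a diagonal element of order $p$ has fewer than $21$ blocks.

\emph{$A_1A_1<E_7$, with $p\ge5$.} On the $56$-dimensional module, the first factor has even weights and the second has odd weights. So the first factor of $E(M)$ splits in $2.E_7(q)$, while a diagonal subgroup does not. The non-trivial unipotent elements of the two factors lie in the classes $A_4A_2$ and $A_3A_2A_1$, of dimensions $106$ and $100$, respectively~\cite{Lawther}. The closure of the class of a diagonal unipotent element contains the first of these. So a diagonal subgroup is conjugate to neither factor.

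\emph{$A_1<E_8$ with $X=\Alt(5)$.} The character of $\bar M$ on $\mathfrak g$ is a sum of Weyl characters of highest weights $2,4,6,8,10$. The icosahedral group has no invariant binary forms of these degrees, so every subgroup $\Alt(5)$ of $\bar M^t$ has finite centralizer. By Lusztig's theorem and Lemma~\ref{Borovik}, both given in Section~\ref{sec:example}, a diagonal $\Alt(5)$ in $E(M^t)$ has finite centralizer too. But $X$ centralizes $\bar M$. This completes the proof.\qed

\section{Primitive groups of PA type}
\begin{proof}[Proof of Theorem~$\ref{main}$]
We have $|G_{\alpha\beta}|=m|\Ker|$, so we may assume $\Ker\ne1$. The types SD and CD are covered by Proposition~\ref{diagonal}. For type AS we have $m_0\le m$, so $|\Ker|\le f(m)$.

Let $G$ have type PA with socle $N=T^k$, and let $J\ne1$ be as in Lemma~\ref{product}. Then
$$m\ge|N_{\alpha\beta}:N\cap\Ker|=\prod_{i=1}^k|T_{\delta\beta_i}:T\cap J|.$$
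Choose $j$ with $\beta_j\ne\delta$. Since $J\le K(\beta_j)$, Theorem~\ref{AS}~{\bf (a)} applied to $G_0$ gives $|J|\le f(m)$. If every factor in the product is at least $2$, then $k\le\log_2m$ and $|\Ker|\le f(m)^{\log_2m}$, so {\bf (i)} holds.

Otherwise $T_{\delta\beta_i}=T\cap J$ for some $i$. Here $\beta_i\ne\delta$, because $T_\delta$ does not fix $\beta_j$. As $1\ne J\le K(\beta_i)$, Theorem~\ref{AS}~{\bf (b)} applies to the pair $(\delta,\beta_i)$ and gives {\bf (iii)}.
\end{proof}

\section{A simple group answering the Cameron and Fomin question}\label{sec:example}
This section is independent of Section~4. Let $\bar G$ be of type $E_8$ over an algebraically closed field of characteristic $0$ or $p>5$, with Lie algebra $\mathfrak g$. We need two results.
\begin{itemize}
\item (Borovik~\cite{Borovik}; see also~\cite{CG,LS90}.) The group $\bar G$ has a subgroup $B$ of order $86400$ with socle $A\times A_0\cong\Alt(5)\times\Alt(6)$, such that
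$$B=\norm{\bar G}A,\qquad\cent{\bar G}A\cong\Sym(6),\qquad\cent{\bar G}{A_0}=A.$$
Thus $B/A\cong\Aut(\Alt(6))$, and $B$ induces $\Sym(5)$ on $A$. Moreover, $B$ is Lie primitive, that is, it lies in no proper closed subgroup of positive dimension.
\item (Lusztig~\cite[1.10 and Theorem~4.5]{Lusztig}.) All subgroups $\Alt(5)$ of $\bar G$ with finite centralizer are conjugate. Their elements of orders $2,3,5$ have centralizers of types $D_8,A_8,A_4A_4$.
\end{itemize}

\begin{lemma}\label{Borovik}
Let $\theta:A\to A_0$ be an embedding and let $\Lambda:=\{a\,\theta(a)\mid a\in A\}$. Then $\cent{\bar G}\Lambda$ is finite and $\norm B\Lambda=\Lambda$.
\end{lemma}
\begin{proof}
We name irreducible modules by their dimensions. As $A$ has no fixed points on $\mathfrak g$, we may write
$$\mathfrak g=(3\otimes U_3)\oplus(3'\otimes U_{3'})\oplus(4\otimes U_4)\oplus(5\otimes U_5)$$
as a module for $A\times\Sym(6)$. Elements of $A$ of orders $2,3,5$ have fixed spaces of dimensions $120,80,48$, and $B$ interchanges $3$ and $3'$. It follows that $U_3,U_{3'},U_4,U_5$ have dimensions $14,14,16,20$.

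The group $A_0$ has no fixed points on $\mathfrak g$. The irreducible modules of $\Sym(6)$ of dimension greater than $1$ have dimensions $5,9,10,16$. Hence $U_3$ and $U_{3'}$ have the form $5+9$, and $U_4=16$, while $U_5$ is $10+10$, $10+5+5$ or $5+5+5+5$. In these three cases an involution of $A_0$ has trace $-8$, $12$ or $32$ on $\mathfrak g$. Involutions in $E_8$ have trace $-8$ or $24$, so $U_5=10+10$.

On restriction to any subgroup $\Alt(5)$ of $A_0$, a module $5$ becomes $1+4$ or $5$, and
$$9=4+5,\qquad16=3+3'+5+5,\qquad10=3+3'+4.$$
So no $U_i$ has a $\theta(A)$-constituent of the same dimension as the $A$-module with which it is tensored. Therefore $\Lambda$ has no fixed points on $\mathfrak g$, and its centralizer is finite.

An element of $\norm B\Lambda$ normalizes $\theta(A)$. The normalizer of $\theta(A)$ in $\Aut(A_0)$ lies in $\Sym(6)$, so the element lies in $A\times\Sym(6)$. It therefore induces an inner automorphism of $A$, and hence of $\Lambda$. As $\Lambda$ has trivial centralizer in $A\times\Sym(6)$, we get $\norm B\Lambda=\Lambda$.
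\end{proof}

\begin{proof}[Proof of Theorem~$\ref{example}$]
We work first over $\overline{\mathbb Q}$. By Lemma~\ref{Borovik} and Lusztig's theorem, there is $t\in\bar G$ with $\Lambda^t=A$. With respect to a Chevalley basis of $\mathfrak g$, the entries of $t$ and of the elements of $B$ lie in a number field. For each of the infinitely many large primes $p$ that split completely in this field, reduction gives $B\le T:=E_8(p)$ and $t\in T$ with $\Lambda^t=A$.

We show that $B$ is maximal in $T$ when $p$ is large. Over $\overline{\mathbb Q}$, the group $B$ stabilizes no proper non-zero subalgebra of $\mathfrak g$, because it is Lie primitive. It also lies in no larger finite subgroup. Indeed, by~\cite{Borovik} such a subgroup would be almost simple, or would lie in $2^{5+10}.\mathrm{SL}_5(2)$ or $5^3.\mathrm{SL}_3(5)$. The last two groups have order not divisible by $|B|$, and no simple subgroup of $E_8(\mathbb C)$ contains $\Alt(5)\times\Alt(6)$, by the list in~\cite{GR}.

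By~\cite[Theorem~8]{LS03}, there is a constant $c$ such that every maximal subgroup of $E_8(p)$ has order at most $c$ or stabilizes a proper non-zero subalgebra of $\mathfrak g$. The two statements that $B$ stabilizes no such subalgebra, and that $B$ lies in no larger subgroup of order at most $c$, are first order statements about the entries of its elements. They hold over $\overline{\mathbb Q}$, and hence over $\overline{\mathbb F}_p$ for all large $p$. So $B$ is maximal in $T$.

Let $T$ act on the right cosets of $B$, and set $\delta:=B$ and $\varepsilon:=Bt$. Since $\norm TA=B$,
$$T_{\delta\varepsilon}=\norm{B^t}A=\norm B\Lambda^t=\Lambda^t=A\unlhd T_\delta.$$

Finally, let $G:=T\wre C_k$ in its primitive product action, with $\alpha:=(\delta,\ldots,\delta)$ and $\beta:=(\delta,\varepsilon,\ldots,\varepsilon)$. The group $G_{\alpha\beta}$ fixes the first coordinate, so $G_{\alpha\beta}=B\times A^{k-1}$. By Lemma~\ref{product}, $\Ker=A^k$. Hence $m=|B:A|=1440$ and $|\Ker|=60^k$.
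\end{proof}

\end{document}
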